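\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{Precubical Models of Cubical Transition Systems, with and without Cubification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{18C35,18G55,55U35,68Q85}
\keywords{precubical set, higher dimensional transition system, Bousfield
localization, left determined model category, Ramsey's theorem}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
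\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dd}[1]{{\uparrow}{#1}{\uparrow}}
\newcommand{\cts}{\mathbf{CTS}}
\newcommand{\pcs}{\mathbf{PCS}}
\newcommand{\hda}{\mathbf{HDA}}
\newcommand{\simple}{\mathbf{Simple}}
\newcommand{\bl}{\underline{\mathbf{L}}}
\newcommand{\lcub}{\bl_{\mathrm{Cub}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cof}{\mathbf{cof}}
\DeclareMathOperator{\inj}{\mathbf{inj}}
\DeclareMathOperator{\cyl}{Cyl}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\begin{abstract}
Gaucher proved that some Bousfield localization of the model category of
labelled symmetric precubical sets is connected by two Quillen equivalences to
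the localization of cubical transition systems by the cubification functor. We
determine when the localization by cubification can be dropped. The left
determined model category of cubical transition systems labelled by $\Sigma$ is
Quillen equivalent to a Bousfield localization of symmetric precubical sets
labelled by $\Gamma$ if and only if $|\Gamma|\geq|\Sigma|+1$. After
cubification, the condition becomes $|\Gamma|\geq|\Sigma|$. In both cases a
single Quillen equivalence suffices. We also describe the localization in
Gaucher's theorem explicitly, and we answer his question on left
determinedness in the affirmative. The same results hold for the precubical
sets satisfying the HDA paradigm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two models of concurrency}
In a labelled symmetric precubical set, $n$ actions running concurrently form an
$n$-cube. In a higher dimensional transition system \cite{CS}, they form a
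transition $(\alpha,u_1,\dots,u_n,\beta)$ between two states. The second model
has a set of actions of its own, lying over the set of labels. It can therefore
express that two unrelated edges are occurrences of the same action. The
cubification functor, which rebuilds a system from its cubes, forgets this
information.

For a nonempty set of labels $\Sigma$, write $\pcs_\Sigma$ for the category of
labelled symmetric precubical sets, $\hda_\Sigma$ for its full subcategory of
objects satisfying the HDA paradigm, and $\cts_\Sigma$ for the category of
cubical transition systems.

\subsection{Earlier work}
Gaucher constructed a realization functor $\T:\pcs_\Sigma\to\cts_\Sigma$
\cite{hdts}, a left determined model structure on $\cts_\Sigma$, and its
Bousfield localization $\lcub\cts_\Sigma$ by the cubification functor
\cite{cts}. The fibrant objects of the latter are described in \cite{regular}.
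In \cite{precubical} he introduced model structures on $\pcs_\Sigma$ and
$\hda_\Sigma$. The main result of that paper
\cite[Theorems~8.9 and~9.6]{precubical} is that each of them has a Bousfield
localization which is Quillen equivalent to $\lcub\cts_\Sigma$.

This comparison has three limitations. It requires a localization on both
sides. The localization on the precubical side comes from an existence theorem
of Dugger \cite{Dugger} and is not described. Finally $\T$ does not preserve
cofibrations, so that the equivalence is a zig-zag through an auxiliary model
category. It is also left open in \cite{precubical}, and again in
\cite[Section~5]{leftdet}, whether $\pcs_\Sigma$ is left determined. The general
theorem of Henry \cite{Henry} provides left determined model structures but
does not identify this one.

\subsection{The results of this paper}
Our main theorem says exactly which localizations are needed. The inequalities
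are between cardinals.

\begin{thm}\label{main}
Let $\Sigma$ and $\Gamma$ be nonempty sets, and let $\K$ be $\pcs_\Gamma$ or
$\hda_\Gamma$.
\begin{enumerate}
\item The left determined model category $\cts_\Sigma$ is Quillen equivalent to
a Bousfield localization of $\K$ if and only if $|\Gamma|\geq|\Sigma|+1$.
\item The model category $\lcub\cts_\Sigma$ is Quillen equivalent to a Bousfield
localization of $\K$ if and only if $|\Gamma|\geq|\Sigma|$.
\item In both cases, when the inequality holds, the equivalence can be realized
by a single left Quillen functor $\F$ from precubical sets to transition
systems.
\item The model category $\K$ itself is Quillen equivalent neither to
$\cts_\Sigma$ nor to $\lcub\cts_\Sigma$.
\end{enumerate}
\end{thm}

Gaucher's theorem is the case $\Gamma=\Sigma$ of (2). By (1), cubification can be
deleted from its statement if and only if $\Sigma$ is infinite, and it can always
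be deleted at the cost of one auxiliary label. With this label, the localization
of $\cts_\Sigma$ by any set of maps has a precubical model
(Corollary~\ref{all-loc}). The hardest point is that the additional label is
necessary for finite $\Sigma$. No compatibility of the equivalence with states,
labels or cubes is assumed there: we deduce it, using the ordinal rank of
$\N^\Sigma$ and Ramsey's theorem.

We also identify the localization in Gaucher's theorem
(Theorem~\ref{explicit}). It is generated by one family of maps between finite
precubical sets, which express that a cube can be rerouted through any vertex
that splits its diagonal. Its weak equivalences and its fibrant objects have
elementary descriptions.

Both results rest on a computation of the homotopy category of $\pcs_\Gamma$: it
is the category of those precubical sets in which a cube is determined by its
labels and its vertices (Theorem~\ref{model}). We deduce that
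$\pcs_\Gamma$ and $\hda_\Gamma$ are Quillen equivalent before any localization,
and that both are left determined (Theorem~\ref{left-det}).

One correction to \cite{precubical} is needed. The model structure on
$\pcs_\Gamma$ is specified in \cite[Theorem~6.8]{precubical} by its generating
cofibrations and its fibrant objects. The proof uses that all objects are
cofibrant, which fails for these generators (Remark~\ref{correction}). We give
another construction of the model structure having precisely these cofibrations
and these fibrant objects, and this is the one meant above. One may instead
enlarge the class of cofibrations. Section~\ref{variant} proves left
determinedness and the direct Quillen equivalences for that variant too; the
negative assertions of Theorem~\ref{main} are not claimed for it.

\subsection*{Outline of the paper}
Section~\ref{reflection} builds a model structure from a reflective subcategory.
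Section~\ref{reminder} fixes the definitions. Section~\ref{homotopy} studies
$\pcs_\Gamma$ and $\hda_\Gamma$. Section~\ref{realization} constructs $\F$ and
proves the positive part of Theorem~\ref{main}, and Section~\ref{localization}
describes Gaucher's localization. The negative part of Theorem~\ref{main}
occupies Sections~\ref{counting} and~\ref{rigidity}. Section~\ref{variant} deals
with the larger class of cofibrations.

\subsection*{Preliminaries}
For a set of maps $I$, we write $\inj(I)$ for the maps having the right lifting
property with respect to $I$, and $\cof(I)$ for the maps having the left lifting
property with respect to $\inj(I)$. A \emph{localizer} is a class $\W$ which
contains $\inj(I)$, has the two-out-of-three property, is closed under retracts,
and is such that $\W\cap\cof(I)$ is closed under pushouts and transfinite
compositions. A model structure with cofibrations $\cof(I)$ is \emph{left
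determined} if its weak equivalences form the smallest localizer \cite{RT}.

A \emph{Bousfield localization} of a model category $\K$ is a model structure
with the same cofibrations and at least the same weak equivalences. Its homotopy
category is equivalent to a full reflective subcategory of $\Ho(\K)$. If $\K$ is
left proper and combinatorial, then the localization $\bl_S\K$ by a set of maps
$S$ exists and its fibrant objects are the $S$-local ones
\cite[Theorem~4.7]{Barwick}. A model structure is determined by its cofibrations
and its fibrant objects \cite[Proposition~E.1.10]{Joyal}. Two model categories
are \emph{Quillen equivalent} if a finite zig-zag of Quillen equivalences
connects them.

\section{The model structure associated with a reflection}\label{reflection}

The following is a routine application of Smith's theorem. For the case where
every map is a cofibration, compare \cite{Salch}.

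\begin{prop}\label{smith}
Let $\Pi:\K\to\A$ be a functor between locally presentable categories with a
fully faithful right adjoint $N$. Let $I$ be a set of maps of $\K$ such that
$\Pi$ inverts the maps of $\inj(I)$. There is a left proper combinatorial model
structure $\K_\Pi$ on $\K$ with cofibrations $\cof(I)$ whose weak equivalences
are the maps inverted by $\Pi$. Moreover:
\begin{enumerate}
\item $\Pi$ induces an equivalence $\Ho(\K_\Pi)\simeq\A$;
\item $K$ is fibrant if and only if the unit $\eta_K:K\to N\Pi K$ is in
$\inj(I)$;
\item the homotopy function complex from $K$ to $NX$ is the discrete set
$\K(K,NX)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\W$ be the class of maps inverted by $\Pi$. As $\Pi$ preserves colimits,
$\W$ is a localizer and is stable under all pushouts. It satisfies the solution
set condition, being the inverse image of the isomorphisms by an accessible
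functor. Smith's theorem, which says that such a localizer is the class of weak
equivalences of a combinatorial model structure, applies
\cite[Theorem~1.7, Propositions~1.15 and~1.18]{Beke}. Stability under pushouts
gives left properness. Assertion (1) holds because a reflection is a categorical
localization at the maps that it inverts.

Every object $NX$ is orthogonal to $\W$. Hence it is fibrant, and mapping a
cosimplicial resolution of $K$ into $NX$ gives the constant simplicial set
$\K(K,NX)$. This proves (3) and the ``if'' part of (2). Let $K$ be fibrant, and
consider a square from a trivial cofibration $A\to B$ to $\eta_K$. Any extension
of $A\to K$ to $B$ is a lift, by the orthogonality of $N\Pi K$. So the weak
equivalence $\eta_K$ is a fibration, and belongs to $\inj(I)$.
\end{proof}

\section{Transition systems and precubical sets}\label{reminder}

\begin{defn}[\cite{cts}]
A \emph{cubical transition system} over $\Sigma$ has a set of states, a set of
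actions each carrying a label in $\Sigma$, and a set of transitions
$(\alpha,u,\beta)$, where $\alpha,\beta$ are states and $u$ is a nonempty word of
actions. A transition whose word has length $n$ is an \emph{$n$-transition}. We
require the following, for all nonempty words $u,v,w$.
\begin{itemize}
\item Permuting the word of a transition gives a transition.
\item (Composition) If $(\alpha,uvw,\beta)$, $(\alpha,u,\nu)$,
$(\nu,vw,\beta)$, $(\alpha,uv,\nu')$ and $(\nu',w,\beta)$ are transitions, then
so is $(\nu,v,\nu')$.
\item If $(\alpha,uv,\beta)$ is a transition, then $(\alpha,u,\nu)$ and
$(\nu,v,\beta)$ are transitions for some $\nu$.
\item Each action occurs in some $1$-transition.
\end{itemize}
A map acts on states and on actions, and preserves labels and transitions.
\end{defn}

A set is regarded as a system without actions. For a finite set $U$ labelled by
$\Sigma$, the \emph{cube} $C[U]$ has as states the subsets of $U$ and as actions
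the elements of $U$; for $A\subsetneq B$, each enumeration of $B\setminus A$ gives
a transition from $A$ to $B$. We write $C[x]$ when $U$ is one element labelled by
$x$. The \emph{double transition} $\dd{x}$ is obtained from $C[x]\sqcup C[x]$ by
identifying the two actions.

The category $\cts_\Sigma$ is locally presentable, the functors of states and of
actions preserve colimits, and every transition is the image of a transition
from $\varnothing$ to $U$ under a map defined on some $C[U]$
\cite[Section~3]{cts}.

\begin{nota}
Let $\CC_\Sigma$ be the full subcategory of systems satisfying the axiom CSA1:
two $1$-transitions with the same source, target and label have the same action.
Let $\B_\Sigma\subset\CC_\Sigma$ consist of the systems in which distinct actions
have distinct labels. Both are small-orthogonality classes of $\cts_\Sigma$,
hence reflective and locally presentable.
\end{nota}

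A map with target in $\CC_\Sigma$ is determined by its effect on states, since
each action occurs in a $1$-transition. We need only the following facts about
the homotopy theory of these systems.

\begin{thm}[Gaucher; {\cite{cts}, \cite[Theorems~7.15 and~8.6]{precubical}}]
\label{known}
The model categories $\cts_\Sigma$ and $\lcub\cts_\Sigma$ are left proper and
combinatorial, and their cofibrations are the maps which are injective on
actions. Their weak equivalences are the maps inverted by the reflection onto
$\CC_\Sigma$, respectively onto $\B_\Sigma$.
\end{thm}

We describe precubical sets without coordinates. Let $U,W$ be finite sets
labelled by $\Gamma$. A \emph{placement} $U\to W$ is a pair $(i,M)$ consisting of
a label-preserving injection $i:U\to W$ and a subset $M\subset W\setminus i(U)$.
We identify it with the map
\[2^U\longrightarrow 2^W,\qquad A\longmapsto i(A)\cup M,\]
and compose placements as maps. The group $\Aut(U)$ consists of the
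label-preserving permutations. The resulting category is equivalent to the
category of elements of the precubical set of labels $!^S\Gamma$ of
\cite[Section~5]{precubical}. The next definition therefore agrees with the one
given there.

\begin{defn}
The category $\pcs_\Gamma$ is the category of presheaves on finite
$\Gamma$-labelled sets and placements. The elements of $K(U)$ are the
\emph{$U$-cubes} of $K$; they are \emph{vertices} if $U=\varnothing$ and
\emph{edges} if $|U|=1$. The representable presheaf is written $\square[U]$, and
$\de\square[U]$ consists of its cubes of dimension less than $|U|$. A
\emph{$U$-shell} of $K$, for $U\neq\varnothing$, is a map $\de\square[U]\to K$; a
\emph{filler} is an extension to $\square[U]$. The object $K$ belongs to
$\hda_\Gamma$ if every $U$-shell with $|U|\geq2$ has at most one filler.
\end{defn}

The subcategory $\hda_\Gamma$ is locally presentable and reflective, with
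reflection $\sh$. A set is regarded as a precubical set having only vertices.
Each $U$-cube and each $U$-shell of $K$ has a \emph{vertex map}
$2^U\to K(\varnothing)$.

\section{The homotopy category of labelled symmetric precubical sets}
\label{homotopy}

\begin{nota}[{\cite[Section~6]{precubical}}]
Let
\[\I=\{\varnothing\to\{0\},\ \{0,1\}\to\{0\}\}\cup
\{\de\square[U]\subset\square[U]\mid U\neq\varnothing\}.\]
The cylinder is given by $\cyl(K)(U)=K(U)\times\{0,1\}^U$. The constant functions
define $\gamma^0,\gamma^1:K\to\cyl(K)$, and together
$\gamma:K\sqcup K\to\cyl(K)$. For $f:K\to L$, we have the maps
\[f\star\gamma^k:L\sqcup_K\cyl(K)\to\cyl(L),\qquad
f\star\gamma:(L\sqcup L)\sqcup_{K\sqcup K}\cyl(K)\to\cyl(L).\]
Let $\Lambda(\I)$ be the smallest set containing $\I\star\gamma^0$ and
$\I\star\gamma^1$ and closed under $-\star\gamma$.
\end{nota}

Call $K$ \emph{free} if $\Aut(U)$ acts freely on $K(U)$ for all $U$. The objects
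$\square[U]$ are free, and so is any object which maps to a free one.

\begin{lem}\label{cells}
A map $K\to L$ which is injective in positive dimensions is a transfinite
composition of pushouts of $\varnothing\to\{0\}$, of $\{0,1\}\to\{0\}$, and of
inclusions $\de\square[U]/G\subset\square[U]/G$, where $G$ is the stabilizer of a
$U$-cube of $L$. In particular it belongs to $\cof(\I)$ if $L$ is free.
\end{lem}

\begin{proof}
Pushouts of the first two maps modify only the vertices, so we may assume that
$K$ is a subobject of $L$ with the same vertices. Adjoin the missing cubes by
increasing dimension, one orbit at a time. Adjoining the orbit of a cube with
stabilizer $G$ is a pushout of $\de\square[U]/G\subset\square[U]/G$.
\end{proof}

\begin{rem}\label{correction}
Conversely, an $\I$-cell complex of $\pcs_\Gamma$ is free, and so are its
retracts. The terminal object is not free, since its square labelled by $(x,x)$
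is fixed by the transposition. Thus it is not $\I$-cofibrant, contrary to
\cite[Proposition~6.4]{precubical}. The need for the quotients by $G$ in the
presence of automorphisms is well known; see \cite{Isaacson}.
\end{rem}

\begin{defn}
An object $K$ is \emph{simple} if, for every $U$, distinct $U$-cubes have
distinct vertex maps. Simple objects form a small-orthogonality class
$\simple_\Gamma\subset\hda_\Gamma$. The reflection $s$ identifies the $U$-cubes
having the same vertex map.
\end{defn}

A map with simple target is determined by its effect on vertices. A map
$f:K\to L$ is inverted by $s$ if and only if it is bijective on vertices and each
$U$-cube of $L$ has the same vertex map as the image of some $U$-cube of $K$.

\begin{thm}\label{model}
Let $\K$ be $\pcs_\Gamma$ or $\hda_\Gamma$. There is a left proper combinatorial
model structure on $\K$ with cofibrations $\cof(\I)$ whose weak equivalences are
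the maps inverted by $s$. Its homotopy category is equivalent to
$\simple_\Gamma$. The following are equivalent for $K\in\K$:
\begin{enumerate}
\item $K$ is fibrant;
\item every $U$-shell of $K$ having the vertex map of some $U$-cube has a filler;
\item $K$ is $\Lambda(\I)$-injective in $\pcs_\Gamma$.
\end{enumerate}
The reflection $\sh:\pcs_\Gamma\to\hda_\Gamma$ is a left Quillen equivalence.
\end{thm}

By (3), these are the model structures specified in
\cite[Theorems~6.8 and~9.5]{precubical}.

\begin{proof}
A map of $\inj(\I)$ is bijective on vertices, and it is surjective on cubes by
Lemma~\ref{cells} applied to $\varnothing\to\square[U]$. So $s$ inverts it.
Proposition~\ref{smith} gives the model structure and the homotopy category. It
also gives $(1)\Leftrightarrow(2)$, since (2) says that $K\to sK$ is in
$\inj(\I)$. The functor $\sh$ fixes $\I$ and satisfies $s\circ\sh\cong s$. Hence
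it is a left Quillen functor inducing an equivalence of homotopy categories. It
remains to compare (3) with the other conditions, for which we may take
$\K=\pcs_\Gamma$.

$(1)\Rightarrow(3)$. The operations $-\star\gamma^k$ and $-\star\gamma$ preserve
injectivity in positive dimensions and freeness of the target. So
$\Lambda(\I)\subset\cof(\I)$ by Lemma~\ref{cells}. The left adjoint $s$ inverts
each $\gamma^k:L\to\cyl(L)$. Therefore it inverts every $f\star\gamma^k$, and it
inverts $f\star\gamma$ whenever it inverts $f$. Thus $\Lambda(\I)$ consists of
trivial cofibrations.

$(3)\Rightarrow(2)$. Let $b$ be a $U$-shell and $c$ a $U$-cube with the same
vertex map. We define $H:\cyl(\square[U])\to K$ with $H\gamma^0=c$ and
$H\gamma^1|_{\de\square[U]}=b$ by induction on the faces of $\square[U]$. On
vertices we use the common vertex map. Let $\square[W]$ be a face of positive
dimension, with $H$ defined on $\cyl(\de\square[W])$. Injectivity with respect to
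$(\de\square[W]\subset\square[W])\star\gamma^0$ extends $H$ to
$\cyl(\square[W])$, compatibly with $c$. Now $\cyl(\square[W])$ is obtained by
attaching to $\cyl(\de\square[W])$ one $W$-cube, along its boundary, for each
element of $\{0,1\}^W$. If the face is proper, we may therefore replace the value
of $H$ on the cube indexed by the constant function $1$ with the corresponding
face of $b$, which has the same boundary. At the end, $H\gamma^1$ fills $b$.
\end{proof}

Condition (2) is injectivity with respect to the cofibrations
\[j_U:\ J_U=\square[U]\sqcup_{2^U}\de\square[U]\longrightarrow
J'_U=\square[U]\sqcup_{2^U}\square[U]\qquad(U\neq\varnothing),\]
where the gluing is along the vertices. These are maps of $\hda_\Gamma$ inverted
by $s$.

\begin{thm}\label{left-det}
The model categories $\pcs_\Gamma$ and $\hda_\Gamma$ are left determined.
\end{thm}

\begin{proof}
Let $\W$ be a localizer. We show that $j_U\in\W$ by induction on $n=|U|$. The
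inclusion $\square[U]\to J_U$ is a finite composition of pushouts of maps $j_W$
with $|W|<n$, so it is in $\W$. Factor the folding map $J_U\to\square[U]$ as a
cofibration $J_U\to Z$ followed by a map of $\inj(\I)$. Then $J_U\to Z$ is in
$\W$ by two-out-of-three, and so is its pushout $J'_U\to Z'=J'_U\sqcup_{J_U}Z$.

The map $Z\to Z'$ is bijective in dimensions less than $n$. This holds also in
$\hda_\Gamma$, where the reflection can only identify $n$-cubes of the pushout of
presheaves. Since $\square[U]$ has no cubes of dimension greater than $n$, any
lifting problem of a map of $\I$ against $Z'\to\square[U]$ factors through $Z$.
So $Z'\to\square[U]$ is in $\inj(\I)$. In the factorization
\[\square[U]\longrightarrow J_U\stackrel{j_U}\longrightarrow J'_U
\longrightarrow Z'\longrightarrow\square[U]\]
of the identity, all maps other than $j_U$ are now known to be in $\W$. Hence
$j_U\in\W$.

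For any $K$, the small object argument applied to the $j_U$ gives a map $K\to K'$
of $\W$ with $K'$ fibrant and $sK\cong sK'$. As $K'\to sK'$ is in $\inj(\I)$, the
unit $K\to sK$ is in $\W$. By two-out-of-three, $\W$ contains every map inverted
by $s$.
\end{proof}

\section{A left Quillen realization functor}\label{realization}

Throughout this section, $\Sigma\subset\Gamma$ and $\K$ is $\pcs_\Gamma$ or
$\hda_\Gamma$. We modify the realization of \cite{hdts} in two ways. Directions
labelled outside $\Sigma$ carry no transitions, and parallel edges of a cube keep
distinct actions.

\begin{defn}
Let $U$ be a finite $\Gamma$-labelled set, and let $U_\Sigma$ be its set of
elements labelled in $\Sigma$. The system $C[U]$ has the states $2^U$, the actions
$U_\Sigma$, and the transitions $(A,u_1\dots u_n,B)$ such that $A\subsetneq B$,
$B\setminus A\subset U_\Sigma$, and $u_1,\dots,u_n$ enumerates $B\setminus A$.

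The system $\widehat C[U]$ has the same states. Its actions are the pairs $(D,u)$
with $u\in U_\Sigma$ and $D\subset U\setminus\{u\}$, labelled as $u$ is. The tuple
$(A,(D_1,u_1)\dots(D_n,u_n),B)$ is a transition if and only if
$(A,u_1\dots u_n,B)$ is a transition of $C[U]$.
\end{defn}

Both are cubical transition systems, because a splitting of the word of a
transition has a unique intermediate state. If $U=U_\Sigma$, then $C[U]$ is the
cube defined earlier. If $U$ consists of two elements labelled by $x\in\Sigma$
and $\tau\notin\Sigma$, then $C[U]=\dd{x}$.

A placement $(i,M)$ acts on states as usual, and on actions by $u\mapsto i(u)$
and $(D,u)\mapsto(i(D)\cup M,i(u))$. This makes $C[-]$ and $\widehat C[-]$
functors, and the projection $\widehat C[U]\to C[U]$ is natural.

\begin{nota}
Let $\F:\pcs_\Gamma\to\cts_\Sigma$ be the colimit-preserving functor with
$\F(\square[U])=\widehat C[U]$. Its right adjoint is given by
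$\R(X)(U)=\cts_\Sigma(\widehat C[U],X)$.
\end{nota}

\begin{prop}\label{F}
\begin{enumerate}
\item The functor $\F$ takes maps which are injective on edges to cofibrations.
\item The functor $\R$ takes values in $\hda_\Gamma$. So $\F:\K\to\cts_\Sigma$ is
left adjoint to $\R$ for both choices of $\K$.
\item If $X\in\CC_\Sigma$, then $\R(X)$ is simple and
$\R(X)(U)=\cts_\Sigma(C[U],X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The actions of $\widehat C[U]$ are, naturally in $U$, the edges of
$\square[U]$ labelled in $\Sigma$. Passing to colimits, the actions of $\F(K)$
are the edges of $K$ labelled in $\Sigma$.

(2) If $|U|\geq2$, then each state and each action of $\widehat C[U]$ comes from
a proper face.

(3) The object $\R(X)$ is simple since maps into $X$ are determined by states.
For fixed $u$, all the actions $(D,u)$ occur in $1$-transitions from
$\varnothing$ to $\{u\}$. By CSA1, a map $\widehat C[U]\to X$ identifies them. As
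$\widehat C[U]\to C[U]$ is surjective on transitions, the map factors uniquely
through $C[U]$.
\end{proof}

The proof of the next statement follows the idea of \cite[Theorem~3.11]{cts},
where cubes and double transitions are shown to be dense in $\cts_\Sigma$.

\begin{prop}\label{full}
The functor $\R$ is fully faithful on $\B_\Sigma$. If $\Gamma\neq\Sigma$, then it
is fully faithful on $\CC_\Sigma$.
\end{prop}

\begin{proof}
Let $X,Y\in\CC_\Sigma$. The vertices of $\R(X)$ are the states of $X$, which gives
faithfulness. The edges of $\R(X)$ labelled in $\Sigma$ are the $1$-transitions of
$X$. So a map $\phi:\R(X)\to\R(Y)$ acts on states and on $1$-transitions.

We claim that two $1$-transitions with the same action, labelled by $x$, have
images with the same action. If $Y\in\B_\Sigma$, this holds because labels are
preserved. If there is some $\tau\in\Gamma\setminus\Sigma$, then two
$1$-transitions labelled by $x$ have the same action if and only if they come
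from a map defined on $\dd{x}$, that is, if and only if they are opposite edges of
a square labelled by $(x,\tau)$. This property is preserved by $\phi$.

Thus $\phi$ induces a pair $g$ of maps, on states and on actions. For a cube
$c:C[U]\to X$, the map $\phi(c):C[U]\to Y$ agrees with $gc$ on states and
actions, as one sees by restricting to vertices and edges. Every transition of
$X$ comes from a cube, so $g$ preserves transitions. Finally $\R(g)=\phi$, since
these maps agree on vertices and $\R(Y)$ is simple.
\end{proof}

\begin{thm}\label{positive}
Let $(\M,\A)$ be $(\lcub\cts_\Sigma,\B_\Sigma)$ or, provided that
$\Gamma\neq\Sigma$, the pair $(\cts_\Sigma,\CC_\Sigma)$. Let $\rho:\M\to\A$ be the
reflection, and put $\Pi=\rho\F$. The maps inverted by $\Pi$ are the weak
equivalences of a left proper combinatorial Bousfield localization $\K_\Pi$ of
$\K$, and $\F:\K_\Pi\to\M$ is a left Quillen equivalence.
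\end{thm}

\begin{proof}
The right adjoint of $\Pi$ is the restriction of $\R$ to $\A$. It is fully
faithful by Proposition~\ref{full}. Its values are simple, so $\Pi$ inverts every
map inverted by $s$. Hence Proposition~\ref{smith} applies with $I=\I$ and gives a
Bousfield localization $\K_\Pi$ of $\K$. The left adjoint $\F$ takes $\I$ to
cofibrations by Proposition~\ref{F}, and it preserves weak equivalences by
Theorem~\ref{known}. Both $\rho$ and $\rho\F$ induce equivalences from the
respective homotopy categories to $\A$. So $\F$ induces an equivalence of
homotopy categories.
\end{proof}

\begin{cor}\label{all-loc}
If $\Sigma\subsetneq\Gamma$, then for every set $S$ of maps of $\cts_\Sigma$, the
functor $\F$ is a left Quillen equivalence from a Bousfield localization of $\K$
to $\bl_S\cts_\Sigma$.
\end{cor}

\begin{proof}
Take $\A=\CC_\Sigma$. For $g\in S$, the map $\F\R\rho(g)$ is isomorphic to $g$ in
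$\Ho(\cts_\Sigma)$. Localize $\K_\Pi$ by the maps $\R\rho(g)$. A Quillen
equivalence remains one after localizing its source by a set of maps and its
target by their derived images \cite[Theorem~3.3.20]{Hirschhorn}.
\end{proof}

\section{The localization corresponding to cubification}\label{localization}

In this section $\Gamma=\Sigma$, and $\Pi:\K\to\B_\Sigma$ is the functor of
Theorem~\ref{positive}. In an object of $\B_\Sigma$ we identify actions with their
labels. We write $(\alpha,U,\beta)$ for any of the tuples whose word lists the
labels of the elements of $U$. A $U$-cube with vertex map $m$ is said to go from
$m(\varnothing)$ to $m(U)$. If $U\neq\varnothing$, the tuples
$(m(\varnothing),U,m(U))$ are its \emph{diagonals}.

\begin{defn}
An object $K$ satisfies the \emph{detour axiom} if the following holds whenever
$\varnothing\neq A\subsetneq U$. Suppose given a $U$-cube from $\alpha$ to $\beta$
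with vertex map $m$, an $A$-cube from $\alpha$ to $\nu$, and a
$(U\setminus A)$-cube from $\nu$ to $\beta$. Then there is a $U$-cube whose vertex
map $m'$ is given by $m'(A)=\nu$ and $m'(B)=m(B)$ for $B\neq A$.
\end{defn}

Let $D_{U,A}$ be the union of $\square[U]$, $\square[A]$ and
$\square[U\setminus A]$, glued only at the three vertices $\alpha,\nu,\beta$ as
above. The axiom is injectivity with respect to the set $\D$ of cofibrations
\[D_{U,A}\longrightarrow D_{U,A}\sqcup_{2^U}\square[U]\]
which attach a new cube along its vertices by $m'$. It involves only vertex maps,
so it holds in $K$ if and only if it holds in $sK$. For a simple object it is
equivalent to orthogonality to $\D$, since the maps of $\D$ are bijective on
vertices.

\begin{prop}\label{image}
A simple object $K$ is isomorphic to $\R(X)$ for some $X\in\B_\Sigma$ if and only
if it satisfies the detour axiom.
\end{prop}

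\begin{proof}
Let $X\in\B_\Sigma$. A map $m$ from $2^U$ to the states of $X$ is a cube of
$\R(X)$ if and only if $(m(A),B\setminus A,m(B))$ is a transition for all
$A\subsetneq B$. By the Composition axiom, it is enough to require this when
$A=\varnothing$ or $B=U$. The detour axiom for $\R(X)$ follows.

Conversely, let $K$ be simple and satisfy the axiom. Let $X$ have as states the
vertices of $K$, as actions the labels of its edges, and as transitions the
diagonals of its cubes. Only the Composition axiom needs a proof. Given its five
transitions, choose a $U$-cube with diagonal $(\alpha,uvw,\beta)$, and let
$A\subset B\subset U$ correspond to $u$ and $uv$. Apply the detour axiom at $A$
with $\nu$, then at $B$ with $\nu'$. The face between $A$ and $B$ of the resulting
cube has the diagonal $(\nu,v,\nu')$.

So $X\in\B_\Sigma$ and $K\subset\R(X)$. Let $m$ be a $U$-cube of $\R(X)$ with
$U\neq\varnothing$. There is a $U$-cube of $K$ from $m(\varnothing)$ to $m(U)$.
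Apply the detour axiom to it successively at each
$\varnothing\neq A\subsetneq U$, with $\nu=m(A)$. The result is $m$, so
$K=\R(X)$.
\end{proof}

\begin{thm}\label{explicit}
Let $\K$ be $\pcs_\Sigma$ or $\hda_\Sigma$. Then
$\F:\bl_{\D}\K\to\lcub\cts_\Sigma$ is a left Quillen equivalence. The fibrant
objects of $\bl_{\D}\K$ are the objects which satisfy condition (2) of
Theorem~\ref{model} and the detour axiom. A map $K\to L$ is a weak equivalence if
and only if it is bijective on vertices and, under this bijection, the sets of
diagonals of $K$ and of $L$ have the same closure under the Composition axiom.
\end{thm}

\begin{proof}
By Proposition~\ref{smith}(3) applied to $s$, a fibrant object $K$ of $\K$ is
$\D$-local if and only if $sK$ is orthogonal to $\D$. This gives the fibrant
objects of $\bl_{\D}\K$. By Proposition~\ref{image}, they are the objects
admitting a map of $\inj(\I)$ to some $\R(X)$ with $X\in\B_\Sigma$. Such a map is
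inverted by $\Pi$, hence isomorphic to the unit $K\to\R\Pi K$. So $\bl_{\D}\K$ and
$\K_\Pi$ have the same fibrant objects by Proposition~\ref{smith}(2). They are
therefore equal, and Theorem~\ref{positive} gives the Quillen equivalence.

It remains to compute $\Pi K$. Take as states the vertices of $K$, as actions the
labels of its edges, and as transitions the closure of its diagonals under the
Composition axiom. This is the final structure for a family of cubes covering the
actions, so it is a cubical transition system \cite[Theorem~3.3]{regular}. A map
from it to $X\in\B_\Sigma$ is a map on states which takes diagonals to
transitions, and this is the same as a map $K\to\R(X)$. Hence this system is
$\Pi K$, which gives the weak equivalences.
\end{proof}

\begin{rem}
This is the localization produced by the proof of
\cite[Theorem~8.9]{precubical}. Indeed, that proof makes $\T$ a left Quillen
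equivalence to a model category with the weak equivalences of
$\lcub\cts_\Sigma$. A map between cofibrant objects is then a weak equivalence if
and only if $\rho\T$ inverts it, and $\rho\T\cong\rho\F$ by
Proposition~\ref{F}(3).
\end{rem}

\section{Counting labels}\label{counting}

We turn to the negative assertions of Theorem~\ref{main}. They will be proved for
homotopy categories. From now on, $\Sigma$ and $\Gamma$ are unrelated nonempty
sets, and $\A$ is $\CC_\Sigma$ or $\B_\Sigma$. The monomorphisms of $\A$ are the
maps which are injective on states, because the functor of states is faithful and
representable.

\begin{prop}\label{not-equivalent}
The categories $\A$ and $\simple_\Gamma$ are not equivalent.
\end{prop}

\begin{proof}
The subobjects of a simple object are its subpresheaves, and they form a
distributive lattice. Let $X\in\A$ have one action $x$ and the states
$0,1,1',2,2',3$, of heights $0,1,1,2,2,3$. Its transitions are the
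$(\alpha,x^k,\beta)$ such that $\beta$ is exactly $k\geq1$ higher than $\alpha$.
Let $Y_1$ be the full subsystem on $\{0,1,2,3\}$. Let $Y_2$ be the full subsystem
on $\{0,1',2',3\}$, together with the state $1$ and the transition $(0,x,1)$. Let
$Y_3$ be the transition $(1,x,2')$ with its two states.

In any subobject of $X$ containing $Y_1$ and $Y_2$, their actions coincide, by
CSA1 applied between $0$ and $1$. The Composition axiom then gives a transition
from $1$ to $2'$. So $Y_3\leq Y_1\vee Y_2$. But $Y_3\wedge Y_1$ and
$Y_3\wedge Y_2$ have no transition, so both lie in the proper subobject
$\{1,2'\}$ of $Y_3$. The lattice of subobjects of $X$ is not distributive.
\end{proof}

\begin{nota}\label{hyp}
Until the end of Section~\ref{rigidity}, suppose given a fully faithful functor
$N:\A\to\simple_\Gamma$ with a left adjoint $\Phi$. Put $\Phi_U=\Phi(\square[U])$,
so that $N(X)(U)=\A(\Phi_U,X)$. The \emph{count} $\#U$ of a finite labelled set is
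the vector recording how many times each label occurs. Counts lie in the set
$\N^{(\Gamma)}$ of finitely supported vectors, ordered coordinatewise. Likewise a
transition has a count in $\N^{(\Sigma)}$. The basis vectors are written
$\epsilon_x$.
\end{nota}

\begin{lem}\label{detect}
If $Y\to X$ is a monomorphism of $\A$ which is not invertible, then some map
$\Phi_U\to X$ does not factor through it.
\end{lem}

\begin{proof}
Otherwise $N(Y)\to N(X)$ would be invertible.
\end{proof}

For $0\neq b\in\N^{(\Sigma)}$ define $X_b\in\A$ as follows. If $\A=\CC_\Sigma$, it
is the cube on a labelled set of count $b$. If $\A=\B_\Sigma$, it has one state,
its actions are the $x$ with $b_x>0$, and its transitions are all tuples of count
at most $b$. Removing the transitions of count $b$, and also the action if $b$ is
a basis vector, leaves a proper subobject of $X_b$. By Lemma~\ref{detect}, we can
choose $U(b)$ such that
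\begin{equation}\label{Ub}
\Phi_{U(b)}\text{ has a transition of count $b$ and admits a map to }X_b.
\end{equation}
Put $a(b)=\#U(b)$. If $a(b)\leq a(b')$, then a placement $U(b)\to U(b')$ yields a
transition of count $b$ in $X_{b'}$. Therefore
\begin{equation}\label{reflect}
a(b)\leq a(b')\quad\Longrightarrow\quad b\leq b'.
\end{equation}

We use the following results of de Jongh and Parikh \cite{dJP}. A well partial
order $P$ has a linear extension of greatest order type $o(P)$. One has
$o(P)\leq o(Q)$ if some map $P\to Q$ reflects the order. A disjoint union of $m$
copies of $\N^k$, with $m,k$ finite, has $o=\omega^k\cdot m$.

\begin{prop}\label{rank}
One has $|\Sigma|\leq|\Gamma|$. If $\A=\CC_\Sigma$ and $|\Sigma|=|\Gamma|$ is
finite, then every $\Phi_U$ admits a map to a cube.
\end{prop}

\begin{proof}
The map $a$ is injective by \eqref{reflect}, which settles the case of an infinite
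$\Gamma$. Let $|\Gamma|=n$ be finite. If $\Sigma$ has at least $k\geq 1$ elements,
then $\N^{(\Sigma)}\setminus\{0\}$ contains a copy of $\N^k$. So
$\omega^k\leq\omega^n$ by \eqref{reflect}, and $k\leq n$.

For the second assertion it suffices, by \eqref{Ub}, to find $b$ with
$a(b)\geq\#U$. Suppose that there is none. Then each $a(b)$ lies in one of the
finitely many sets $\{v\in\N^\Gamma\mid v_\lambda=c\}$ with $c<(\#U)_\lambda$.
Choosing one for each $b$ gives an order-reflecting map from $\N^n$ to a finite
disjoint union of copies of $\N^{n-1}$. This contradicts
$\omega^n>\omega^{n-1}\cdot m$.
\end{proof}

\section{The need for an additional label}\label{rigidity}

In this section $\A=\CC_\Sigma$ and $|\Sigma|=|\Gamma|$ is finite. We shall reach
a contradiction. The systems $\Phi_U$ are highly symmetric and yet map to cubes.
We show that this forces their $1$-transitions to follow the edges of
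$\square[U]$, and finally to follow all of them. Then every $\Phi_U$ is connected
and cannot distinguish $\dd{x}$ from $C[x]\sqcup C[x]$.

\subsection*{States}
Put $E=\Phi_\varnothing$. A subset $A\subset U$ is a placement $\varnothing\to U$.
Let $[A,e]$ be the image in $\Phi_U$ of a state $e$ of $E$ under this placement. A
placement $(i,M)$ takes $[A,e]$ to $[i(A)\cup M,e]$.

\begin{lem}\label{states}
The system $E$ is a nonempty set, and every state of $\Phi_U$ has the form
$[A,e]$.
\end{lem}

\begin{proof}
The functor $\A(E,-)$ is faithful, since $N$ is faithful and has simple values. It
therefore distinguishes the two permutations of the set $\{0,1\}$. So $E$ is
nonempty and maps to $\{0,1\}$; in particular it has no action. Let $X$ have the
states $0,1$, the actions $\Sigma$, and all possible transitions. A map
$\Phi_U\to X$ is an arbitrary function on states. As $N(X)$ is simple, such a
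function is determined by its values on the $[A,e]$.
\end{proof}

The set $N(\{0,1\})(U)$ consists of all functions from the states of $\Phi_U$ to
$\{0,1\}$ if $\Phi_U$ has no action, and is empty otherwise. Fullness of $N$ thus
gives the following.
\begin{itemize}
\item[(F)] An operation on $\{0,1\}$-valued functions on the states of $\Phi_U$,
natural in $U$, acts on $\{0,1\}^E$ by composition with some map
$\{0,1\}\to\{0,1\}$.
\end{itemize}

Call a subset $P\subset W$ \emph{$r$-deep} if $P$ and $W\setminus P$ each contain
at least $r$ elements of every label. Every $U$ has a placement taking all its
subsets to $r$-deep subsets. Let $A,B\subset U$, and let $P\subset W$ be $r$-deep
with $r>|U|$. We write $\sd$ for the symmetric difference. A \emph{$\lambda$-swap
at $P$} is a transposition of two elements of $W$ labelled by $\lambda$, exactly
one of which is in $P$. Two observations will be used repeatedly.
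\begin{itemize}
\item[(P1)] There are label-preserving injections $i:U\to W$ with
$i^{-1}(P)=A$. For each of them, the placement $(i,P\setminus i(A))$ takes $A$ to
$P$, and takes $B$ to the $(r-|U|)$-deep set $Q=P\sd i(A\sd B)$. We say that it
\emph{places $A$ at $P$}.
\item[(P2)] If $A\sd B$ has an element labelled by $\lambda$ and $t$ is a
$\lambda$-swap at $P$, then one can arrange that $tQ=Q$. Composing with $t$ then
gives a second placement, taking $A$ to $tP$ and $B$ to $Q$.
\end{itemize}
For (P2), send the given element to the appropriate one of the two elements moved
by $t$, and keep the other out of $i(U)$. Then $Q$ contains both or neither.

Fix an arbitrary $e_0\in E$, and abbreviate $[A,e_0]$ to $[A]$.

\begin{lem}\label{base}
Any finitely many states of $\Phi_U$ are taken to states of the form $[A]$ by a
suitable placement.
\end{lem}

\begin{proof}
Let $E_1$ be the set of those $e\in E$ for which there is an $r$ such that $[P,e]$
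has the form $[P']$ whenever $P$ is $r$-deep. It contains $e_0$, and it is enough
to prove that $E_1=E$. Suppose that $[A,e]=[B,e']$ with $e'\in E_1$. Placing $A$
at any sufficiently deep $P$ gives $[P,e]=[Q,e']$ with $Q$ as deep as we like, so
$e\in E_1$. Hence the states $[A,e]$ of $\Phi_U$ are partitioned, naturally in
$U$, according to whether $e\in E_1$. Consider the operation which exchanges the
values $0$ and $1$ on the states with $e\notin E_1$. By (F), it takes constant
functions on $E$ to constant functions. So $E_1=E$.
\end{proof}

\subsection*{Moves}
For $x\in\Sigma$, an \emph{$x$-move} is a triple $(U,A,B)$ such that $\Phi_U$ has a
$1$-transition labelled by $x$ from $[A]$ to $[B]$. Its \emph{displacement} is
$\#B-\#A\in\Z^\Gamma$. It \emph{involves} the labels of the elements of $A\sd B$.

An \emph{$x$-square} is a map to some $\Phi_U$ from the $2$-dimensional cube
labelled by $(x,x)$, whose initial state, two middle states and final state have
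images $[A]$, $[B]$, $[B']$ and $[D]$. There is an $x$-square for every $x$, by
\eqref{Ub} for $b=2\epsilon_x$ and Lemma~\ref{base}. Placements take $x$-moves to
$x$-moves and $x$-squares to $x$-squares. The two actions of a $2$-transition of a
cube are distinct. Hence, for an $x$-square,
\begin{equation}\label{square}
f[B]\neq f[B']\quad\text{for every map $f$ from $\Phi_U$ to a cube.}
\end{equation}
Such maps $f$ exist by Proposition~\ref{rank}.

\begin{lem}\label{displacement}
All $x$-moves have the same displacement, and it is nonzero.
\end{lem}

\begin{proof}
Take finitely many moves, with labels $x_k$ and displacements $d_k$, and signs
$n_k=\pm1$ such that $\sum n_kd_k=0$. We claim that $v=\sum n_k\epsilon_{x_k}$ is
zero. Start from a sufficiently deep $P\subset W$ and follow the moves one after
the other using (P1), forwards or backwards according to $n_k$. This gives a
zig-zag of $1$-transitions from $[P]$ to some $[P']$ with $\#P'=\#P$. Choose
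$\sigma\in\Aut(W)$ with $\sigma P=P'$, and a map $f$ from $\Phi_W$ to a cube. The
states of the cube are $\Sigma$-labelled sets, and a $1$-transition labelled by
$x$ increases the count by $\epsilon_x$. Applying $f\sigma^j$ to the zig-zag, we
get
\[\#f[\sigma^{j+1}P]-\#f[\sigma^jP]=v\quad\text{for all }j.\]
Since $\sigma$ has finite order, $v=0$.

Let $L\subset\Z^\Gamma$ be the subgroup generated by the displacements. By the
claim, there is a homomorphism $L\to\Z^\Sigma$ taking the displacement of each
$x$-move to $\epsilon_x$. It is surjective, and $L$ is free of rank at most
$|\Sigma|$. So it is an isomorphism.
\end{proof}

Call a swap $t$ at $P\subset W$ \emph{effective} if $f[P]\neq f[tP]$ for some map
$f$ from $\Phi_W$ to a cube.

\begin{lem}\label{labels}
There is a bijection $\lambda:\Sigma\to\Gamma$ such that $x$-moves involve only
the label $\lambda(x)$, and such that there are effective $\lambda(x)$-swaps at
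arbitrarily deep sets.
\end{lem}

\begin{proof}
Fix an $x$-square. By Lemma~\ref{displacement}, $\#B=\#B'$. So one can pass from
$B$ to $B'$ by a sequence of swaps of elements of $B\sd B'$. Apply a placement
making all subsets of $U$ $r$-deep. By \eqref{square}, one of these swaps becomes
effective. Its label occurs in $B\sd B'$, so it is involved in one of the
$x$-moves $(U,A,B)$ and $(U,A,B')$. Let $\lambda(x)$ be a label obtained in this
way for infinitely many $r$.

Suppose that a $y$-move involves $\lambda(x)$. Let $t$ be a $\lambda(x)$-swap at a
sufficiently deep $P$, with $f[P]\neq f[tP]$. By (P2), there are $1$-transitions
labelled by $y$ from $f[P]$ and from $f[tP]$ to a common state of the cube. So
$f[tP]\setminus f[P]$ is a single element, labelled by $y$. The same argument,
with the same $P$, $t$ and $f$, applies to an $x$-move involving $\lambda(x)$.
Hence $y=x$.

Since some $y$-move involves $\lambda(y)$, it follows that $\lambda$ is injective,
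and thus bijective. It also follows that $\lambda(y)$ is the only label which a
$y$-move can involve.
\end{proof}

\begin{lem}\label{point}
The set $E$ has one element, and $A\mapsto[A]$ is a bijection from $2^U$ to the
states of $\Phi_U$.
\end{lem}

\begin{proof}
Suppose that $[A,e]=[B,e']$ with $A\neq B$. As $e_0$ was arbitrary, we may take
$e_0=e$. Choose a label occurring in $A\sd B$. For every swap $t$ of this label at
a sufficiently deep $P$, (P2) gives $[P]=[Q,e']=[tP]$. This contradicts
Lemma~\ref{labels}. So $[A,e]=[B,e']$ implies $A=B$.

Consequently $[A,e]\mapsto[A,e_0]$ is a well-defined self-map of the states of
$\Phi_U$, natural in $U$. Precomposition with it fixes the constant functions on
$E$, so by (F) it is the identity of $\{0,1\}^E$. It also makes every function on
$E$ constant. Hence $E=\{e_0\}$.
\end{proof}

From now on we identify $\Gamma$ with $\Sigma$ by $\lambda$, and $[A]$ with $A$.

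\begin{lem}\label{edges}
Every $x$-move $(U,A,B)$ satisfies $|A\sd B|=1$.
\end{lem}

\begin{proof}
We first find three subsets which differ pairwise by a swap and have distinct
images in a cube. The colouring that we use is of the kind familiar from the
canonical Ramsey theorem \cite{ER}.

Fix an $x$-square, lying in $\Phi_{U'}$, and let $m=|U|+|U'|+3$. Let $W$ have $2m$
elements of each label other than $x$, and a large totally ordered set $W_x$ of
elements labelled by $x$. Let $P_*\subset W\setminus W_x$ have $m$ elements of each
label other than $x$. Choose a map $f$ from $\Phi_W$ to a cube, and put
$g(Y)=f(Y\cup P_*)$ for each $m$-subset $Y$ of $W_x$. Colour an $(m+1)$-subset
$Z=\{z_1<\dots<z_{m+1}\}$ of $W_x$ by
\[\bigl\{k\in\{1,\dots,m\}\bigm|
g(Z\setminus\{z_k\})\neq g(Z\setminus\{z_{k+1}\})\bigr\}.\]
There are at most $2^m$ colours, whatever $W_x$ and $f$ are. By Ramsey's theorem,
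if $W_x$ is large enough, it has a $2m$-subset $H$ all of whose $(m+1)$-subsets
have the same colour.

Suppose that this colour is empty. Then $g(Y)$, for $Y\subset H$, is unchanged when
an element of $Y$ is replaced by its predecessor in $H$, provided the latter is
not in $Y$. So $g$ is constant on the $m$-subsets of $H$. Now place a middle state
of the $x$-square at $Y\cup P_*$ for such a subset $Y$, sending the elements of
$U'$ labelled by $x$ into $H$. By Lemmas~\ref{displacement} and~\ref{labels}, the
other middle state goes to $Y'\cup P_*$ for an $m$-subset $Y'$ of $H$. This
contradicts \eqref{square}.

So the colour contains some $k$. Take $z_1<\dots<z_{m+2}$ in $H$. Let
$(j_1,j_2,j_3)=(z_k,z_{k+1},z_{k+2})$, and let $Y_0$ consist of the other $m-1$
elements. Any two of $j_1,j_2,j_3$, when added to $Y_0$, occupy the positions $k$
and $k+1$. Hence the three $m$-deep sets $P_l=Y_0\cup\{j_l\}\cup P_*$ have pairwise
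distinct images under $f$.

Suppose now that $|A\sd B|\geq2$. The elements of $A\sd B$ are labelled by $x$ and
the displacement is nonzero, so one of $B\setminus A$ and $A\setminus B$ has at
least two elements. Assume that it is $B\setminus A$; otherwise exchange the roles
of $A$ and $B$ and reverse the arrows below. Place $A$ at $P_1$, sending two
elements of $B\setminus A$ to $j_2,j_3$ and keeping $j_1$ out of $i(U)$. Then $B$
goes to a set $Q$ containing $j_1,j_2,j_3$. Next place $B$ at $P_1$, sending an
element of $B\setminus A$ to $j_1$ and keeping $j_2,j_3$ out of $i(U)$. Then $A$
goes to a set $Q'$ containing none of $j_1,j_2,j_3$. Both $Q$ and $Q'$ are fixed by
the permutations of $\{j_1,j_2,j_3\}$. We obtain paths of $1$-transitions
\[f(Q')\longrightarrow f(P_l)\longrightarrow f(Q)\qquad(l=1,2,3).\]
But two states of a cube are joined by at most two directed paths of length two.
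\end{proof}

By Lemmas~\ref{displacement}--\ref{edges}, for each $x$, either every
$1$-transition labelled by $x$ of every $\Phi_U$ adds one element labelled by $x$,
or every such transition removes one.

\begin{lem}\label{exact}
If $0\neq b\leq(2,\dots,2)$, then $a(b)=b$.
\end{lem}

\begin{proof}
Let $U=U(b)$. A transition of count $b$ of $\Phi_U$ decomposes into a path of
$1$-transitions. The $b_x$ steps labelled by $x$ add, or remove, distinct elements
labelled by $x$. So $a(b)\geq b$.

We show that $b_x=2$ implies $a(b)_x=2$. In this case $\Phi_U$ contains an
$x$-square. By \eqref{square} its middle states are $A\sd\{j\}$ and $A\sd\{k\}$
with $j\neq k$, and so its final state is $D=A\sd\{j,k\}$. The elements $j,k$ are
labelled by $x$, and $A$ contains both or neither. Suppose that $U$ has a third
element $l$ labelled by $x$. One of $A$ and $D$, say $P$, contains all or none of
$j,k,l$. Permuting $j,k,l$ and using \eqref{square}, we see that a map
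$f:\Phi_U\to X_b$ takes $P\sd\{j\}$, $P\sd\{k\}$ and $P\sd\{l\}$ to three distinct
states. Each is joined to $f(P)$ by a $1$-transition labelled by $x$. But a state
of the cube $X_b$ has only $b_x=2$ such neighbours.

We conclude by descending induction on $b$. If $a(b)\neq b$, then $a(b)_y>b_y$ for
some $y$, and $b_y\leq1$ by the preceding paragraph. So
$a(b)\geq b+\epsilon_y=a(b+\epsilon_y)$ by induction. This contradicts
\eqref{reflect}.
\end{proof}

\begin{thm}\label{negative}
If $|\Sigma|=|\Gamma|$ is finite, then $\CC_\Sigma$ is not equivalent to a full
reflective subcategory of $\simple_\Gamma$.
\end{thm}

\begin{proof}
Otherwise the preceding lemmas apply. By Lemma~\ref{exact}, $U(\epsilon_x)$ is a
single element labelled by $x$. By \eqref{Ub} and Lemma~\ref{edges}, the two
states of $\Phi_{U(\epsilon_x)}$ are joined by a $1$-transition. Applying
placements, any two subsets of any $U$ which differ by one element are joined by a
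$1$-transition of $\Phi_U$. So $\Phi_U$ is connected, and every map
$\Phi_U\to\dd{x}$ factors through one of the two copies of $C[x]$. This
contradicts Lemma~\ref{detect} for the monomorphism $C[x]\sqcup C[x]\to\dd{x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $|\Gamma|\geq|\Sigma|$, identify $\Sigma$ with a subset of $\Gamma$; if
$|\Gamma|\geq|\Sigma|+1$, choose this subset proper. Theorem~\ref{positive} gives
(3) and the sufficiency in (1) and (2). The homotopy categories of $\K$,
$\cts_\Sigma$ and $\lcub\cts_\Sigma$ are $\simple_\Gamma$, $\CC_\Sigma$ and
$\B_\Sigma$, by Theorems~\ref{model} and~\ref{known}. So (4) follows from
Proposition~\ref{not-equivalent}. A Quillen equivalence as in (1) or (2) provides
an adjunction as in Notation~\ref{hyp}, whence $|\Gamma|\geq|\Sigma|$ by
Proposition~\ref{rank}. This proves (2), and also (1) for infinite $\Sigma$. For
finite $\Sigma$, equality is excluded in (1) by Theorem~\ref{negative}.
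\end{proof}

\section{The variant in which all objects are cofibrant}\label{variant}

Let $\I'$ be obtained by adding to $\I$ the inclusions
$\de\square[U]/G\subset\square[U]/G$ for all subgroups $G\subset\Aut(U)$. By
Lemma~\ref{cells}, $\cof(\I')$ is the class of maps which are injective in
positive dimensions, that is, the class of \cite[Definition~6.3]{precubical}. With
$\I'$ in place of $\I$, the construction of \cite[Section~6]{precubical} is valid.
Olschok's theorem gives a model category $\pcs'_\Gamma$ with cofibrations
$\cof(\I')$, whose weak equivalences form the smallest localizer containing
$\Lambda(\I')$ \cite[Theorem~3.16 and Lemma~4.4]{Olschok}.

\begin{thm}
The model category $\pcs'_\Gamma$ is left determined, and Theorem~\ref{positive}
holds for $\K=\pcs'_\Gamma$.
\end{thm}

\begin{proof}
Let $\W$ be a localizer for $\cof(\I')$. For $Q=\square[U]/G$ with
$U\neq\varnothing$, put $\de Q=\de\square[U]/G$, let $Q_0$ be the set of vertices,
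and consider $j_Q:Q\sqcup_{Q_0}\de Q\to Q\sqcup_{Q_0}Q$. An inclusion $K\subset L$
which is bijective on vertices and has a retraction is a transfinite composition
of pushouts of maps $j_Q$. Indeed, in the proof of Lemma~\ref{cells}, the
retraction takes a missing cube with stabilizer $G$ to a $G$-fixed cube of $K$
with the same vertex map. For $Q\subset Q\sqcup_{Q_0}\de Q$, only cells of
dimension less than $|U|$ occur. So the induction in the proof of
Theorem~\ref{left-det} applies with $Q$ in place of $\square[U]$, and shows that
every $j_Q$ is in $\W$.

Hence all the inclusions $\gamma^k:K\to\cyl(K)$ are in $\W$. By stability under
pushouts and two-out-of-three, so is $f\star\gamma^k$ for every $f$. If $f$ is a
cofibration in $\W$, then $f\sqcup f$ and $\cyl(f)$ are in $\W$, and so is the
cofibration $f\star\gamma$. Thus $\Lambda(\I')\subset\W$, and $\pcs'_\Gamma$ is
left determined.

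As $\inj(\I')\subset\inj(\I)$, Proposition~\ref{smith} applies to $\I'$ and to the
functor $\Pi$ of Theorem~\ref{positive}. The resulting model structure is a
Bousfield localization of $\pcs'_\Gamma$ by left determinedness. The functor $\F$
takes $\I'$ to cofibrations by Proposition~\ref{F}(1), and the rest of the proof
of Theorem~\ref{positive} is unchanged.
\end{proof}

\end{document}
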